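\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Siran}{\v{S}ir\'a\v{n}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The minimum $\alpha$-size of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A \emph{bipartite labelling} of a tree $T$ with $n$ edges is a bijection $\phi:V(T)\to\{0,\ldots,n\}$ under which one colour class lies entirely below the other. The \emph{$\alpha$-size} of $T$ is the largest number of distinct differences $|\phi(u)-\phi(v)|$, $uv\in E(T)$, that such a labelling can produce. In 1995, Rosa and \Siran{} showed that the minimum $\alpha$-size $\alpha(n)$ of a tree with $n$ edges lies between $5n/7$ and $(5n+9)/6$, and its asymptotic value has remained unknown.

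\medskip\noindent
We prove that $\alpha(n)=\lceil 5n/6\rceil$ for all sufficiently large $n$, and that every nearly extremal tree is close to a subdivided star. We also show that trees of maximum degree $o(n)$ have $\alpha$-size $(1-o(1))n$.
\end{abstract}

\section{Introduction}

Many graph decompositions are built by placing one copy of a graph in a cyclic group and translating it. Graph labellings describe the placements for which this works, and the two best known kinds were introduced by Rosa \cite{Rosa}. One of them is conjectured to exist for every tree. The other yields more decompositions, but some trees do not have it. In this paper we determine exactly how far a large tree can be from having a labelling of the second kind.

Let $T$ be a tree with $n$ edges. A bijection $\phi:V(T)\to\{0,\ldots,n\}$ is \emph{graceful} if the $n$ \emph{edge-differences} $|\phi(u)-\phi(v)|$, $uv\in E(T)$, are distinct. It is \emph{bipartite} if every label in one colour class of $T$ is smaller than every label in the other, and it is an \emph{$\alpha$-labelling} if it has both properties. A graceful labelling gives a decomposition of $K_{2n+1}$ into copies of $T$, while an $\alpha$-labelling gives one of $K_{2nx+1}$ for every $x\in\N$ \cite{Rosa}. The graceful tree conjecture predicts that graceful labellings always exist. In contrast, the tree obtained by subdividing each edge of $K_{1,3}$ once has no $\alpha$-labelling.

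To measure this failure, Rosa and \Siran{} \cite{RS} defined the \emph{$\alpha$-size} $\alpha(T)$ to be the maximum number of distinct edge-differences in a bipartite labelling of $T$. They raised the problem of finding the asymptotic behaviour of
\[
\alpha(n)=\min\{\alpha(T): T\text{ is a tree with $n$ edges}\},
\]
and obtained the following bounds.

\begin{theorem}[Rosa and \Siran{} \cite{RS}]\label{thm:RS}
For $n\geq3$ we have $5(n+1)/7\leq\alpha(n)\leq(5n+9)/6$.
\end{theorem}

As far as we know, neither of the constants $5/7$ and $5/6$ has been improved since, and later work has concerned special classes. For trees of maximum degree three, Bonnington and \Siran{} \cite{BS} raised the lower constant to $5/6$, and Brankovic, Rosa and \Siran{} \cite{BRS} raised it to $6/7$. Brankovic, Murch, Pond and Rosa \cite{BMPR} studied those trees of maximum degree three which have a perfect matching, and Barrientos and Krop \cite{BK} gave bounds for lobsters. Brinkmann, Crevals, M\'elot, Rylands and Steffen \cite{BCMRS} investigated the trees with $\alpha(T)<n$, both structurally and by computer.

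More is known when the labelling need not be bipartite. Adamaszek, Allen, Grosu and Hladk\'y \cite{AAGH} showed that trees of maximum degree $o(n/\log n)$ can be labelled with distinct edge-differences using $(1+o(1))n$ labels, and suggested that their proof should have a bipartite version. Letzter, Pokrovskiy and Williams \cite{LPW} proved that every tree has a bijective labelling with $(1-o(1))n$ distinct edge-differences. By Theorem~\ref{thm:RS}, such a labelling cannot always be bipartite.

Our main result solves the problem of Rosa and \Siran{} in an exact form.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that $\alpha(n)=\lceil 5n/6\rceil$ for all $n>n_0$.
\end{theorem}

We make no attempt to optimise $n_0$, and we do not know whether the formula holds for every $n$. Along the way we show that a linear loss can only be caused by a vertex of linear degree.

\begin{theorem}\label{thm:degree}
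For every $\eps>0$ there exists $C$ such that every tree $T$ with $n$ edges satisfies $\alpha(T)\geq(1-\eps)n-C\Delta(T)$.
\end{theorem}

Thus $\alpha(T)=(1-o(1))n$ whenever $\Delta(T)=o(n)$. In particular, the constant $6/7$ for maximum degree three can be replaced by $1-o(1)$. The condition $\Delta(T)=o(n)$ is best possible, as we explain at the end of Section~\ref{sec:additive}.

\subsection{Reduction to two lemmas}

A \emph{leg} at a vertex $h$ of a tree $T$ is a component of $T-h$ with exactly two vertices. If all components of $T-h$ are legs, then $T$ is a \emph{comet} with \emph{hub} $h$. Comets are the examples behind the upper bound in Theorem~\ref{thm:RS}. The following form of that bound is essentially due to Rosa and \Siran{}, and we include its short proof below.

\begin{proposition}\label{prop:upper}
For every $n\in\N$ we have $\alpha(n)\leq\lceil 5n/6\rceil$.
\end{proposition}

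The lower bound has two parts. The first says that a tree which is nearly as bad as a comet is nearly a comet. The second gives the exact bound for such trees.

\begin{lemma}\label{lem:stability}
For every $\gamma>0$ there exist $\eta>0$ and $n_0$ such that the following holds. If $T$ is a tree with $n>n_0$ edges and $\alpha(T)\leq(5/6+\eta)n$, then some vertex of $T$ has at least $(1/2-\gamma)n$ legs.
\end{lemma}

\begin{lemma}\label{lem:exact}
If $T$ is a tree with $n\geq10$ edges and some vertex of $T$ has at least $0.48n$ legs, then $\alpha(T)\geq5n/6$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemmas~\ref{lem:stability} and~\ref{lem:exact}]
Suppose that $n$ is large and that a tree $T$ with $n$ edges has $\alpha(T)<5n/6$. Lemma~\ref{lem:stability} with $\gamma=0.02$ gives a vertex with at least $0.48n$ legs, contradicting Lemma~\ref{lem:exact}. As $\alpha(n)$ is an integer, it is at least $\lceil5n/6\rceil$, and Proposition~\ref{prop:upper} gives equality.
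\end{proof}

\subsection{Additive reformulation}\label{sec:additive}

It is convenient to work with sums, and with forests. From now on every forest $F$ comes with a fixed ordered bipartition $(A(F),B(F))$, which is inherited by subgraphs and respected by copies. We write $A$ and $B$ when $F$ is clear. All intervals are intervals of integers.

\begin{definition}
A \emph{sum labelling} of a forest $F$ is a map $f:V(F)\to\Z$ which restricts to bijections $A\to[0,|A|)$ and $B\to[0,|B|)$. The \emph{sum} of an edge $uv$ is $f(u)+f(v)$, and $\alpha(F)$ is the maximum number of distinct sums in a sum labelling of $F$.
\end{definition}

For trees this agrees with the earlier definition. Indeed, setting $\phi=|A|-1-f$ on $A$ and $\phi=|A|+f$ on $B$ matches the sum labellings with the bipartite labellings in which $A$ is the lower class, and the edge $uv$ has difference $f(u)+f(v)+1$. Replacing $\phi$ by $n-\phi$ shows that the choice of lower class does not matter.

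The \emph{reflection} of $f$ is the sum labelling equal to $|A|-1-f$ on $A$ and to $|B|-1-f$ on $B$. It replaces each sum $z$ by $|A|+|B|-2-z$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $T$ be a comet with $k=\lfloor n/2\rfloor$ legs and hub $h\in A$, with one extra leaf attached to $h$ if $n$ is odd. Then $|A|=k+1$. Consider a sum labelling in which $h$ has label $x$. All sums lie in $[0,n)$.

Suppose that $m$ of the values in $[0,x)$ occur as sums, and choose one edge for each. These edges avoid $h$, so they form a matching. Adding up their sums gives
\[
2\binom m2\leq m(x-1)-\binom m2 .
\]
Hence $m\leq(2x+1)/3$, and at least $(x-1)/3$ of the lowest $x$ values are missed. By reflection, at least $(k-x-1)/3$ of the highest $k-x$ values are missed. In total at least $\lceil(k-2)/3\rceil=\lfloor n/6\rfloor$ values are missed.
\end{proof}

The same count applies when $h$ is joined to the centres of $d$ stars with $c$ leaves each, where $d>c\geq1$. The left-hand side above becomes $(1+1/c)\binom m2-m$, so at least $x/(2c+1)-1$ of the lowest $x$ values are missed, and at least $cd/(2c+1)-2\geq d/3-2$ values are missed overall. This tree has $n=(c+1)d$ edges and maximum degree $d$. So a term linear in $\Delta(T)$ is necessary in Theorem~\ref{thm:degree}.

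\section{Preliminaries}

\subsection{Organisation of the paper}

This section fixes notation and records some ways of combining labellings, and Section~\ref{sec:strategy} outlines the argument. Section~\ref{sec:splitting} contains three decomposition lemmas for trees. In Section~\ref{sec:sums} we label the resulting pieces and prove Theorem~\ref{thm:degree}. Lemmas~\ref{lem:stability} and~\ref{lem:exact} are proved in Section~\ref{sec:proof}.

\subsection{Notation}

We write $|F|$ and $e(F)$ for the numbers of vertices and edges of $F$, and $F\times N$ for the disjoint union of $N$ copies of $F$.

A \emph{hub tree} is a tree $P$ with a distinguished vertex $h$, its \emph{hub}. Its \emph{branches} are the components of $P-h$, each rooted at its neighbour of $h$, and its \emph{legs} are the legs at $h$. We call $P$ \emph{$K$-bounded} if every branch has at most $K$ vertices. A \emph{rooted forest} has one root in each component, with all roots in the same class. For a rooted forest $F$, let $F^+$ be the hub tree obtained by joining a new hub to all the roots, so that $e(F^+)=|F|$.

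A \emph{$B$-star} is a tree with exactly one vertex in $B$. That vertex is its \emph{centre} and the others are its \emph{leaves}. A \emph{cherry} is a $B$-star with two leaves. For $i\geq1$, a \emph{bunch of rank $i$} consists of a vertex of $A$ joined to the centres of $2i$ disjoint cherries, and so has $6i+1$ vertices.

For $h\in A(F)$, let $\alpha_h(F)$ be the maximum number of distinct sums in a sum labelling of $F$ with $f(h)=0$. By reflection, we may equally require that $f(h)=|A|-1$.

\subsection{Labelling tools}

A \emph{partial labelling} of $F$ labels some of the vertices, injectively on each class, using labels from $[0,|A|)$ on $A$ and from $[0,|B|)$ on $B$. Every partial labelling extends to a sum labelling, so it suffices to construct partial labellings. In particular, $\alpha$ and $\alpha_h$ cannot increase on passing to a subgraph (containing $h$ in the second case). Part (ii) below is the amalgamation lemma of \cite{RS}.

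\begin{observation}\label{obs:combine}
Let $F_1$ and $F_2$ be subgraphs of a forest $F$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If they are vertex-disjoint, then $\alpha(F)\geq\alpha(F_1)+\alpha(F_2)$.
\item If their only common vertex is $h\in A$, then $\alpha(F)\geq\alpha_h(F_1)+\alpha_h(F_2)$.
\end{enumerate}
\end{observation}

\begin{proof}
In any sum labelling of $F_1$, all sums are at most $|F_1|-2$. For (i), take optimal labellings, and increase the labels in the two classes of $F_2$ by $|A(F_1)|$ and $|B(F_1)|$ respectively. For (ii), take optimal labellings in which $h$ is last in $F_1$ and first in $F_2$, and increase the labels of $F_2$ by $|A(F_1)|-1$ and $|B(F_1)|$. In both cases we obtain a partial labelling of $F$ in which all sums of $F_2$ are at least $|F_1|-1$.
\end{proof}

We also use a well-known permutation. An equivalent statement for differences is \cite[Proposition~5.8]{LPW}.

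\begin{fact}\label{fact:perm}
For every odd $\ell=2s+1$ there is a permutation $\pi_\ell$ of $[0,\ell)$ such that the numbers $i+\pi_\ell(i)$ fill the interval $[s,s+\ell)$.
\end{fact}

\begin{proof}
Let $\pi_\ell(i)=i+s$ for $i\leq s$ and $\pi_\ell(i)=i-s-1$ for $i>s$. The two ranges give the numbers $s,s+2,\ldots,3s$ and $s+1,s+3,\ldots,3s-1$.
\end{proof}

\section{Proof strategy}\label{sec:strategy}

After deleting a small proportion of its edges, any tree falls into $K$-bounded hub trees for a large constant $K$. Each large piece is close to $(F\times\ell)^+$ for some forest $F$ of bounded order. So the basic task is to label many copies of one forest.

We do this periodically. Suppose that the classes of $F$ have coprime sizes $p$ and $q$, and that each copy is labelled by adding $p$ to the labels in $A$ and $q$ to the labels in $B$ of the previous copy. We then need the labels in $A$ to be distinct modulo $p$, the labels in $B$ to be distinct modulo $q$, and the sums to be distinct modulo $p+q$. By the Chinese remainder theorem these three requirements do not interact, and in a forest the last one is easy to meet. Together with a blow-up argument, this deals with all pieces of order $o(n)$ at a total loss of $o(n)$.

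In a piece of linear order we must also use the edges at the hub. Branches that are stars centred at their roots are labelled explicitly. For the other branches we take $\gcd(p,q)$ to be a small number $g$, give the hub label $0$, and arrange that many roots have labels divisible by $g$ while no edge inside a branch has such a sum. The outcome is that each leg costs $1/3$ of a sum, that is, $1/6$ per edge, and everything else costs at most about $1/7$ per edge. A nearly extremal tree must therefore consist almost entirely of comets. Finally, several comets can share their loss, so one of them must cover almost the whole tree. This gives Lemma~\ref{lem:stability}.

For Lemma~\ref{lem:exact} we cannot afford any error term. We cut the part of the tree outside the legs into a few simple shapes and build these into an optimal labelling of the comet. In that labelling a third of the legs contribute only their edge to the hub. Their other edges are free to fill the gaps which the new vertices create.

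\section{Tree splitting}\label{sec:splitting}

We begin with a standard way of cutting a tree.

\begin{lemma}\label{lem:split}
For every $K\in\N$ and every tree $T$, we can delete at most $|T|/K$ edges so that each remaining component is a $K$-bounded hub tree for some choice of hub.
\end{lemma}

\begin{proof}
Root $T$. While the current tree has more than $K$ vertices, take a deepest vertex $h$ whose subtree has more than $K$ vertices, and split off this subtree with hub $h$. It is $K$-bounded. Each step deletes at most one edge, and there are at most $|T|/K$ steps. Whatever remains has at most $K$ vertices.
\end{proof}

Let $D(K)$ be $K$ times the number of isomorphism types of rooted trees on at most $K$ vertices. The next lemma is the rounding step of Letzter, Pokrovskiy and Williams \cite[Lemma~4.6]{LPW}.

\begin{lemma}\label{lem:round}
Let $P$ be a $K$-bounded hub tree and let $\ell\in\N$. By deleting branches from $P$ we can obtain $(F\times\ell)^+$, where $F$ is a possibly empty rooted forest with $\ell|F|\geq e(P)-D(K)\ell$.
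\end{lemma}

\begin{proof}
For each type of branch, delete fewer than $\ell$ branches of that type so that the number left is a multiple of $\ell$.
\end{proof}

The last lemma of this section is used only for the exact bound.

\begin{lemma}\label{lem:partition}
Let $T$ be a tree and let $h\in A$. Then $V(T)\setminus\{h\}$ can be partitioned into a set $W$ and the vertex sets of the following subtrees of $T$:
\begin{enumerate}[label=\upshape(\roman*)]
\item all the legs at $h$;
\item some cherries whose centres are adjacent to $h$;
\item some $B$-stars with at least three leaves each;
\item $s$ bunches, where $|W\cap A|\leq|W\cap B|+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ at $h$ and remove the legs at $h$. We repeatedly remove a vertex together with all its current descendants, maintaining the inequality in (iv), until only $h$ is left. Call a vertex of $B$ \emph{terminal} if it has no grandchildren in the current tree.

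If a terminal vertex has at most one child, then move it to $W$, together with its child if it has one. If a terminal vertex has at least three children, then remove it with its children as a star of type (iii). If a terminal vertex has two children and its parent is $h$, then remove it with its children as a cherry of type (ii).

Suppose that none of these steps is possible. Let $v$ be the parent of a deepest vertex of $B$. All children of $v$ are terminal, so $v\neq h$ and the subtree at $v$ consists of $v$ and $d\geq1$ cherries. If $d=1$, then this subtree is a $B$-star with three leaves. If $d$ is even, then it is a bunch. If $d\geq3$ is odd, then move one cherry to $W$ and remove the rest as a bunch. In this last case both sides of the inequality in (iv) increase by two.
\end{proof}

\section{Finding many distinct sums}\label{sec:sums}

\subsection{Stars and comets}

We first label a family of stars so that its sums are distinct and small.

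\begin{lemma}\label{lem:stars}
Let $S_0,\ldots,S_{j-1}$ be disjoint $B$-stars, where $S_y$ has $c_y\geq1$ leaves and its centre has label $y$. Let $m=\sum_yc_y$, and suppose that either
\begin{enumerate}[label=\upshape(\roman*)]
\item $c_0\geq c_1\geq\cdots\geq c_{j-1}$, or
\item $c_y=1$ for all $y>j/2$.
\end{enumerate}
Then the leaves can be labelled bijectively with $[0,m)$ so that the $m$ sums are distinct and less than $m+\lfloor j/2\rfloor$.
\end{lemma}

\begin{proof}
A \emph{strand} is a set of $s\geq1$ edges, one from each of $S_y,S_{y+2},\ldots,S_{y+2(s-1)}$ for some $y$. Its \emph{shift} is $y+s-1$. Given an interval $[x,x+s)$, assign the label $x+i$ to the leaf of the strand in $S_{y+2(s-1-i)}$, for $0\leq i<s$. The sums are $x+y+2s-2-i$, so they fill the translate of $[x,x+s)$ by the shift.

We claim that the edges can be partitioned into strands of shift at most $\lfloor j/2\rfloor$. For $j'\leq j$, a set containing one edge from each of $S_0,\ldots,S_{j'-1}$ splits by parity into at most two strands, of shifts $\lceil j'/2\rceil-1$ and $\lfloor j'/2\rfloor$. In case (i), the edges can be partitioned into such sets. In case (ii), take one such set with $j'=j$, and let each other edge be a strand by itself. This proves the claim.

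List the strands in non-decreasing order of shift, and assign to them consecutive intervals partitioning $[0,m)$. The translated intervals are then disjoint and lie below $m+\lfloor j/2\rfloor$.
\end{proof}

\begin{corollary}\label{cor:shallow}
Let $P$ be a hub tree with hub $h\in A$ whose branches are all $B$-stars. Choose $j$ branches, each with at least one leaf, and let $w$ be the total number of leaves of the other branches. Then
\[
\alpha_h(P)\geq e(P)-\max\{w,\lfloor j/2\rfloor\}.
\]
In particular, a bunch $Q$ of rank $i$ satisfies $\alpha(Q)\geq|Q|-i$.
\end{corollary}

\begin{proof}
Label the chosen branches by Lemma~\ref{lem:stars}(i), and let $m$ be their number of leaves. Give $h$ the label $m+w=|A|-1$ and extend to a sum labelling. The edges at $h$ have $|B|=e(P)-m-w$ distinct sums, all at least $m+w$. All but at most $\max\{0,\lfloor j/2\rfloor-w\}$ of the $m$ sums in the chosen branches are less than $m+w$. This gives the first bound.

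A bunch of rank $i$ is the union of two hub trees meeting only in their hub, one with a single cherry and the other with $2i-1$ cherries. Apply the first bound to each with $w=0$. By Observation~\ref{obs:combine}(ii), we get $\alpha(Q)\geq6i-(i-1)=|Q|-i$.
\end{proof}

Next we show that the losses of several comets do not add up. The idea is to place each hub among the labels of the next comet.

\begin{lemma}\label{lem:comets}
Suppose that a forest $G$ contains $q\geq1$ vertex-disjoint comets with $k_1\leq\cdots\leq k_q$ legs, whose hubs may lie in either class. Then, with $k_0=0$,
\[
\alpha(G)\geq2\sum_{i=1}^qk_i-\max\Big\{\frac{k_{q-1}}2,\frac{k_q}3\Big\}-4q.
\]
\end{lemma}

\begin{proof}
Discard the comets with no legs, and delete one leg from each other comet with $k_i$ even. This preserves the ordering, so it suffices to prove the bound with $2q$ in place of $4q$ when all $k_i$ are odd.

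Let $m_i=k_i$ for $i<q$, and let $m_q$ be the least odd integer which is at least $\max\{k_{q-1},2k_q/3\}$. Note that $m_q\leq k_q$. Put $s_i=(m_i-1)/2$, so that $s_1\leq\cdots\leq s_q$, and put $x_i=k_1+\cdots+k_{i-1}$ for $1\leq i\leq q+1$.

Every leg has one vertex in each class. Label the legs of the $i$th comet using the interval $[x_i,x_{i+1})$ in both classes, in such a way that $m_i$ of them receive the pairs $(x_i+z,x_i+\pi_{m_i}(z))$ for $0\leq z<m_i$. By Fact~\ref{fact:perm}, their sums fill $[2x_i+s_i,2x_i+s_i+m_i)$.

For $i<q$, give the $i$th hub the label $x_{i+1}+s_i$, which lies in $[x_{i+1},x_{i+2})$. The sums at this hub fill $[2x_i+s_i+k_i,2x_{i+1}+s_i)$, so the sums of the $i$th comet fill
\[
[2x_i+s_i,\ 2x_{i+1}+s_i).
\]
Give the last hub the label $x_{q+1}$. This is allowed, because its class also contains $x_{q+1}$ vertices of legs. The sums at this hub fill $[2x_q+k_q,2x_{q+1})$. The integer $s_q+m_q=(3m_q-1)/2$ is at least $k_q-1/2$, and hence at least $k_q$. So the sums of the last comet cover $[2x_q+s_q,2x_{q+1})$.

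These $q$ intervals are disjoint, since the $s_i$ are non-decreasing, and their total length is $2\sum_ik_i-s_q$. The hubs have distinct labels, but each of the first $q-1$ shares its label with one vertex of a leg in its own class. Unlabelling these vertices of legs gives a partial labelling and loses at most $2(q-1)$ sums. As $s_q\leq\max\{k_{q-1}/2,k_q/3\}+1$, the result follows.
\end{proof}

\subsection{Periodic labellings}

The following lemma labels many copies of a fixed forest, while prescribing all labels modulo $g$.

\begin{lemma}\label{lem:periodic}
Let $F$ be a forest whose classes $A$ and $B$ are non-empty, let $g\in\N$, and let $c:V(F)\to\Z_g$. Suppose that every element of $\Z_g$ is the value of $c$ at exactly $|A|/g$ vertices of $A$ and exactly $|B|/g$ vertices of $B$, and equals $c(u)+c(v)$ for at most $|F|/g$ edges $uv$.

Then for every $\eps>0$ and all sufficiently large $N$, there are $N'$ with $(1-\eps)N\leq N'\leq N$ and a map $f:V(F\times N')\to\Z$ such that
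\begin{enumerate}[label=\upshape(\roman*)]
\item $f$ maps the two classes injectively into $[1,N|A|)$ and $[1,N|B|)$ respectively;
\item all edges have distinct sums;
\item every copy of a vertex $v$ has a label congruent to $c(v)$ modulo $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|A|=ga$ and $|B|=gb$. Fix a multiple $M$ of $b$ with $M\geq2/\eps$, and set
\[
p=g(Ma+1),\qquad q=gMb.
\]
Every prime dividing $Mb$ divides $M$. Hence $\gcd(p,q)=g$, and so $\gcd(p,p+q)=\gcd(q,p+q)=g$.

Let $G=F\times M$, with $c$ defined on each copy as on $F$. Each residue class modulo $g$ splits into $Ma+1$ classes modulo $p$, into $Mb$ classes modulo $q$, and into $M(a+b)+1$ classes modulo $p+q$. By the assumptions on $c$, we can therefore choose
\begin{itemize}
\item distinct residues $\beta(u)\in\Z_p$ for $u\in A(G)$, with $\beta(u)\equiv c(u)\pmod g$;
\item distinct residues $\beta(v)\in\Z_q$ for $v\in B(G)$, with $\beta(v)\equiv c(v)\pmod g$;
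\item distinct residues $\sigma(uv)\in\Z_{p+q}$ for $uv\in E(G)$, with $\sigma(uv)\equiv c(u)+c(v)\pmod g$.
\end{itemize}
Since $G$ is a forest, there is a map $\mu:V(G)\to\Z_{p+q}$ with $\mu\equiv c\pmod g$ and $\mu(u)+\mu(v)=\sigma(uv)$ for every edge. To find it, choose a value congruent to $c$ at one vertex of each component and propagate along the edges.

The maps $\beta$ and $\mu$ agree modulo $g$. By the Chinese remainder theorem, for each $u\in A(G)$ there is an integer $f_0(u)\in[0,p(p+q))$ congruent to $\beta(u)$ modulo $p$ and to $\mu(u)$ modulo $p+q$. Likewise, for each $v\in B(G)$ there is $f_0(v)\in[0,q(p+q))$ congruent to $\beta(v)$ modulo $q$ and to $\mu(v)$ modulo $p+q$.

Let $R=\lfloor N/(M+1)\rfloor-p-q$ and $N'=MR$. For large $N$ we have $(1-\eps)N\leq N'\leq N$. For $1\leq t\leq R$, label the $t$th copy of $G$ by $f_0+pt$ on $A(G)$ and by $f_0+qt$ on $B(G)$. Then (iii) holds. The residue of a label modulo $p$ or $q$, according to its class, determines the vertex of $G$, and the label then determines $t$. In the same way, the residue of a sum modulo $p+q$ determines the edge of $G$, and the sum then determines $t$. This gives injectivity and (ii). Finally, all labels are positive, and those in the two classes are less than $pN/(M+1)\leq N|A|$ and $qN/(M+1)\leq N|B|$ respectively.
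\end{proof}

When $g=1$ the conditions on $c$ hold automatically. This gives the following corollary, which is trivial if $H$ has no edges.

\begin{corollary}\label{cor:copies}
For every tree $H$ and every $\eps>0$ there exists $C$ such that $\alpha(H\times N)\geq(1-\eps)Ne(H)-C$ for all $N\in\N$.
\end{corollary}

\subsection{Forests with small components}

We now pass from copies of a fixed tree to components of unbounded order. We use the blow-up technique of \cite[Section~5.3]{LPW}, in which each label of an auxiliary tree is replaced by an interval and each edge away from the hub by a matching. Related product constructions for graceful trees go back to Stanton and Zarnke \cite{SZ}.

\begin{lemma}\label{lem:small}
For all $\eps>0$ and $K\in\N$ there exists $C$ such that the following holds. If every component of a forest $G$ is a $K$-bounded hub tree with at most $m$ vertices, then $\alpha(G)\geq e(G)-\eps|G|-Cm$.
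\end{lemma}

\begin{proof}
Let $D=D(K)$ and $L=\lceil4D/\eps\rceil$. Call a component $P$ \emph{easy} if $\alpha(P)\geq e(P)-\eps|P|$. We first show that every other component $P$ contains $(F\times\ell)^+$ for some rooted forest $F$ and some $\ell\in\{1,3,9,\ldots\}$, where $H=F^+$ satisfies
\begin{equation}\label{eq:template}
|H|<3L,\quad \ell|A(H)|\leq|A(P)|,\quad \ell|B(H)|\leq|B(P)|,\quad \ell e(H)\geq e(P)-\eps|P|/2.
\end{equation}
If $|P|<L$, take $\ell=1$ and $H=P$. Otherwise let $\ell$ be the power of three with $L\ell\leq|P|<3L\ell$, and take $F$ from Lemma~\ref{lem:round}. If $F$ has no vertex in the class of the hub, then $P$ contains a star with at least $e(P)-D\ell$ edges, and so is easy. Hence $F$ has a component containing such a vertex, and we delete this component from $F$. Now neither class of $H=F^+$ is larger than the corresponding class of the original $F$, which gives the first three inequalities. The fourth holds because $(D+K)\ell\leq2D|P|/L\leq\eps|P|/2$.

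Group the components which are not easy according to the pair $(H,\ell)$, where $H$ is taken up to isomorphisms preserving the hub and the classes. Let $G'$ be the union of the $N$ components in one group. We claim that
\begin{equation}\label{eq:blowup}
\alpha(G')\geq\ell\,\alpha(H\times N).
\end{equation}
Write $\ell=2s+1$, and let $f$ be an optimal sum labelling of $H\times N$. Each hub of $H\times N$ corresponds to one hub of $G'$. Each other vertex $v$ corresponds to $\ell$ vertices $v_0,\ldots,v_{\ell-1}$ of $G'$, one in each copy of $F$ in the relevant component. Give a hub $h$ the label $\ell f(h)+s$. Give $v_i$ the label $\ell f(v)+i$ if $v\in A$, and $\ell f(v)+\pi_\ell(i)$ if $v\in B$. By \eqref{eq:template} this is a partial labelling of $G'$. An edge of $H\times N$ with sum $z$, whether or not it meets a hub, gives $\ell$ edges whose sums fill $[\ell z+s,\ell(z+1)+s)$. These intervals are disjoint for distinct $z$, proving \eqref{eq:blowup}.

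The number of possibilities for $H$ is bounded in terms of $L$. So by Corollary~\ref{cor:copies} there is $C_0=C_0(\eps,K)$ such that every group satisfies
\[
\alpha(G')\geq(1-\eps/2)N\ell e(H)-C_0\ell\geq e(G')-\eps|G'|-C_0\ell.
\]
For each $H$, the values of $\ell$ that occur are distinct powers of three not exceeding $m$, so they add up to at most $3m/2$. The lemma follows by applying Observation~\ref{obs:combine}(i) to the groups and the easy components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may assume that $n\geq1$, so $|T|\leq2n$. Apply Lemma~\ref{lem:split} with $K=\lceil4/\eps\rceil$. This deletes at most $\eps n/2$ edges, and each remaining component has at most $K\Delta(T)+1\leq2K\Delta(T)$ vertices. Now apply Lemma~\ref{lem:small} with $\eps/4$ in place of $\eps$.
\end{proof}

\subsection{Trees with one hub}

Here we use the congruence conditions in Lemma~\ref{lem:periodic} to reserve the multiples of $g$ for the edges at the hub.

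\begin{lemma}\label{lem:deep}
Let $F$ be a rooted forest with roots in $B$, in which every component has at least two vertices in $B$. For every $\eps>0$ there exists $C$ such that, for all $N\in\N$, the tree $(F\times N)^+$ with hub $h$ satisfies
\[
\alpha_h\big((F\times N)^+\big)\geq(6/7-\eps)N|F|-C.
\]
\end{lemma}

\begin{proof}
We may assume that $F$ is non-empty and that $N$ is large. Let $F$ have $r|F|$ components, so that $e(F)=(1-r)|F|$. Each component has at least three vertices, so $r\leq1/3$. Set
\[
g=7\ \text{ if }r\leq\tfrac17,\qquad g=5\ \text{ if }\tfrac17<r\leq\tfrac3{14},\qquad g=4\ \text{ if }\tfrac3{14}<r\leq\tfrac27,\qquad g=3\ \text{ if }r>\tfrac27.
\]
In each case $\frac{7-g}{14}\leq r\leq\frac g{7(g-2)}$, which is equivalent to
\begin{equation}\label{eq:g}
\min\Big\{1-r,\,1-\frac1g\Big\}+\frac{2r}g\geq\frac67.
\end{equation}

\textbf{Choosing residues.} For $\theta\in\{0,1/g,2/g\}$, define a distribution $\nu_\theta$ on pairs $(x,y)\in\Z_g^2$ as follows.
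\begin{itemize}
\item With probability $\theta$, let $y=0$ and let $x$ be a uniform non-zero element.
\item With probability $1/g$, let $x=0$ and let $y$ be a uniform non-zero element.
\item With probability $1-\theta-1/g$, choose uniformly among the pairs with $x$, $y$ and $x+y$ all non-zero.
\end{itemize}
This is well defined because $g\geq3$. In the third case each of $x$, $y$ and $x+y$ is uniform on the non-zero elements, since each value arises from $g-2$ pairs. Under $\nu_\theta$, therefore, $x$ is uniform on $\Z_g$ and $x+y$ is uniform on $\Z_g\setminus\{0\}$, while $y$ is zero with probability $\theta$ and is otherwise uniform on $\Z_g\setminus\{0\}$.

In each component of $F$, put $\theta(v)=2/g$ for the root, $\theta(v)=0$ for one other vertex of $B$, and $\theta(v)=1/g$ for all remaining vertices of $B$. The average of $\theta$ over $B$ is $1/g$. There is a random map $c:V(F)\to\Z_g$ such that $(c(u),c(v))$ has distribution $\nu_{\theta(v)}$ for every edge $uv$ with $u\in A$ and $v\in B$. Indeed, all edges at a vertex prescribe the same distribution for that vertex, so we can sample the roots first and then sample each other vertex conditionally on its parent.

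All probabilities involved are rational. So for some $M\in\N$ we can define a map $c$ on $F_1=F\times M$ by using each outcome on a number of copies exactly proportional to its probability. This map takes all values equally often on $A(F_1)$, and likewise on $B(F_1)$; in particular $g$ divides $|F_1|$. It vanishes at exactly $2r|F_1|/g$ roots. The quantity $c(u)+c(v)$ is never zero on an edge, and takes each non-zero value on exactly $(1-r)|F_1|/(g-1)$ edges. If this number exceeds $|F_1|/g$, keep only $|F_1|/g$ edges for each value. We obtain a spanning subforest $F_2$ of $F_1$ with $\min\{1-r,1-1/g\}|F_1|$ edges, to which Lemma~\ref{lem:periodic} applies.

\textbf{Choosing labels.} Apply Lemma~\ref{lem:periodic} to $F_2$ and $c$, with $\lfloor N/M\rfloor$ in place of $N$, and give $h$ the label $0$. This is a partial labelling of $(F\times N)^+$ covering $N'\geq(1-\eps)\lfloor N/M\rfloor$ copies of $F_1$. The edges in the copies of $F_2$ have distinct sums, none divisible by $g$. The edges from $h$ to roots at which $c$ vanishes have distinct sums, all divisible by $g$. By \eqref{eq:g} there are at least $\frac67N'M|F|$ distinct sums in total, as required.
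\end{proof}

Combining this with Corollary~\ref{cor:shallow}, we can handle arbitrary bounded branches.

\begin{lemma}\label{lem:onehub}
For all $\eps>0$ and $K\in\N$ there exists $C$ such that every $K$-bounded hub tree $P$ with $k$ legs satisfies
\[
\alpha(P)\geq(6/7-\eps)e(P)-k/21-C.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps<6/7$ and, by exchanging the classes, that the hub $h$ lies in $A$. Let $P_1$ consist of $h$ and the branches which are $B$-stars, and let $P_2$ consist of $h$ and the other branches.

Besides its $k$ legs, suppose that $P_1$ has $k_2$ cherries and $k_3$ branches with at least three leaves. Apply Corollary~\ref{cor:shallow}, choosing all branches with at least one leaf except for $\lfloor k/3\rfloor$ legs and $\lfloor k_2/5\rfloor$ cherries. Then
\[
\max\{w,\lfloor j/2\rfloor\}\leq\frac k3+\frac{2k_2}5+\frac{k_3}2+1\leq\frac{2k+3k_2+4k_3}7+\frac k{21}+1.
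\]
As $2k+3k_2+4k_3\leq e(P_1)$, we get $\alpha_h(P_1)\geq\frac67e(P_1)-k/21-1$.

If $P_2$ has an edge, apply Lemma~\ref{lem:round} to it with $\ell=\lceil\eps e(P_2)/(2D)\rceil$, where $D=D(K)$. This gives a subtree $(F\times\ell)^+$ with $\ell|F|\geq(1-\eps/2)e(P_2)-D$ and $|F|\leq2D/\eps$. There are boundedly many possibilities for $F$, and each satisfies the hypothesis of Lemma~\ref{lem:deep}. Applying that lemma with $\eps/2$ gives $\alpha_h(P_2)\geq(6/7-\eps)e(P_2)-C'$ for some $C'=C'(\eps,K)\geq0$. This also holds if $P_2$ has no edges. Observation~\ref{obs:combine}(ii) completes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:stability} and~\ref{lem:exact}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Choose $0<\eta\leq\min\{\gamma/1000,10^{-4}\}$ such that $K=1/\eta$ is an integer. Let $C\geq1$ be large enough for Lemmas~\ref{lem:small} and~\ref{lem:onehub} with parameters $\eta$ and $K$, let $\delta=\eta/C$, and let $n$ be sufficiently large.

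By Lemma~\ref{lem:split}, we can delete at most $\eta(n+1)$ edges of $T$ so that all components are $K$-bounded hub trees. Let $G$ be the union of the components with at most $\delta n$ vertices. Let $P_1,\ldots,P_q$ be the other components, where $P_i$ has $k_i$ legs and $k_1\leq\cdots\leq k_q$. Note that $q\leq2/\delta$. Observation~\ref{obs:combine}(i) and Lemmas~\ref{lem:small} and~\ref{lem:onehub} give
\begin{align*}
\alpha(T)&\geq e(G)-\eta|G|-C\delta n+\sum_{i=1}^q\Big(\Big(\frac67-\eta\Big)e(P_i)-\frac{k_i}{21}-C\Big)\\
&\geq\frac{6n}7-\frac1{21}\sum_{i=1}^qk_i-4\eta n.
\end{align*}
Since $\alpha(T)\leq(5/6+\eta)n$ and $6/7-5/6=1/42$, it follows that $\sum_ik_i\geq(1/2-105\eta)n$. In particular $q\geq1$.

The hubs and legs of the $P_i$ form vertex-disjoint comets in $T$. So Lemma~\ref{lem:comets} gives
\[
\max\Big\{\frac{k_{q-1}}2,\frac{k_q}3\Big\}\geq2\sum_{i=1}^qk_i-\alpha(T)-4q\geq\Big(\frac16-212\eta\Big)n>\frac n8.
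\]
Counting edges shows that $4k_{q-1}\leq2k_{q-1}+2k_q\leq n$, so $k_{q-1}/2\leq n/8$. The maximum is therefore $k_q/3$, and $k_q\geq(1/2-636\eta)n$.

A leg of $P_q$ is also a leg at the same vertex in $T$ unless it meets a deleted edge. Each deleted edge has at most one end in $P_q$. Hence the hub of $P_q$ has at least $k_q-\eta(n+1)\geq(1/2-\gamma)n$ legs in $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $h$ have $k\geq0.48n$ legs, and assume that $h\in A$. Put $t=n-2k\leq0.04n$. Since $n\geq10$, we have
\begin{equation}\label{eq:manylegs}
k\geq7t+2.
\end{equation}
Take the partition from Lemma~\ref{lem:partition}. Suppose that it has $\rho$ cherries of type (ii), $u$ stars of type (iii), and $s$ bunches whose ranks add up to $\lambda$. Write $w_A=|W\cap A|$ and $w_B=|W\cap B|$. Exactly $t$ vertices other than $h$ lie outside the legs, and $w_A\leq w_B+s$, so
\begin{equation}\label{eq:budget}
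t\geq3\rho+4u+(6\lambda+s)+w_A+w_B\geq2(\rho+2u+w_A)+6\lambda.
\end{equation}

Let $T_0$ be the path formed by $h$ and one of its legs, so that $\alpha_h(T_0)=2$. Let $T'$ be the forest obtained from $T$ by deleting that leg and all the bunches. By Corollary~\ref{cor:shallow} and both parts of Observation~\ref{obs:combine},
\begin{equation}\label{eq:assemble}
\alpha(T)\geq\alpha_h(T')+2+(6\lambda+s)-\lambda=n-\lambda-\big(|T'|-1-\alpha_h(T')\big).
\end{equation}

It remains to label $T'$. Apart from $h$ and $W$, its vertices are covered by $J=u+\rho+k-1$ disjoint $B$-stars. List these with the $u$ stars of type (iii) first, then the cherries, and then the legs. Define
\[
N=J+u+w_A=k-1+\rho+2u+w_A\qquad\text{and}\qquad j=\Big\lfloor\frac{2N+1}3\Big\rfloor.
\]
Since $2N-1\leq3j\leq2N+1$, we have
\begin{equation}\label{eq:j}
\lfloor j/2\rfloor\leq N-j\leq(N+1)/3.
\end{equation}
By \eqref{eq:budget} we have $k-1\leq N\leq k-1+t/2$. Together with \eqref{eq:manylegs}, this gives
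\begin{equation}\label{eq:room}
j\geq\frac{2k-3}3\geq2t\geq2(u+\rho)\qquad\text{and}\qquad J-j\geq\frac{k-t-2}3\geq2t\geq2w_B.
\end{equation}
In particular, the last $J-j$ stars in the list are legs. We call them \emph{spare}.

\textbf{Labelling the first $j$ stars.} Give their centres the labels $0,\ldots,j-1$ in order, and let $m$ be their total number of leaves. By \eqref{eq:room}, Lemma~\ref{lem:stars}(ii) applies. So we can label these leaves with $[0,m)$ to obtain $m$ distinct sums less than $m+\lfloor j/2\rfloor$. Give $h$ the label
\[
x=m+w_A+J-j=|A(T')|-1.
\]
Since $x+u=m+N-j$, it follows from \eqref{eq:j} that these $m$ sums are all less than $x+u$.

\textbf{Labelling the rest.} Let $b=J+w_B=|B(T')|$. Label $W\cap B$ with $[j,j+w_B)$, and label the centres of the spare legs with $[j+w_B,b)$. The centres of all cherries and legs in the list are adjacent to $h$. So the edges at $h$ give every sum in $[x+u,x+b)$, except possibly those in $[x+j,x+j+w_B)$.

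We obtain the missing sums from spare legs. For $1\leq i\leq w_B$, take the spare leg whose centre has label $j+w_B-1+i$, and give its leaf the label $x-2i+1$. By \eqref{eq:room}, these legs exist and these labels lie in $[m,x)$, so they have not yet been used. The $i$th of these legs has sum $x+j+w_B-i$. Thus every value in $[x+u,x+b)$ now occurs as a sum.

\textbf{Counting.} We have found $m+b-u$ distinct sums, and $|T'|-1=x+b$. Hence
\[
|T'|-1-\alpha_h(T')\leq x+u-m=N-j.
\]
Using \eqref{eq:assemble}, \eqref{eq:j} and \eqref{eq:budget} in turn, we conclude that
\[
6\big(n-\alpha(T)\big)\leq6\lambda+2(N+1)=2k+2(\rho+2u+w_A)+6\lambda\leq2k+t=n.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAGH}
A.~Adamaszek, P.~Allen, C.~Grosu and J.~Hladk\'y,
Almost all trees are almost graceful,
\emph{Random Structures Algorithms} \textbf{56} (2020), 948--987.

\bibitem{BK}
C.~Barrientos and E.~Krop,
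Improved bounds for relaxed graceful trees,
arXiv:1402.0196.

\bibitem{BS}
C.~P.~Bonnington and J.~\Siran,
Bipartite labeling of trees with maximum degree three,
\emph{J. Graph Theory} \textbf{31} (1999), 7--15.

\bibitem{BMPR}
L.~Brankovic, C.~Murch, J.~Pond and A.~Rosa,
$\alpha$-size of trees with maximum degree three and perfect matching,
in \emph{Proceedings of the Sixteenth Australasian Workshop on Combinatorial Algorithms}, Ballarat, 2005.

\bibitem{BRS}
L.~Brankovic, A.~Rosa and J.~\Siran,
Labellings of trees with maximum degree three -- an improved bound,
\emph{J. Combin. Math. Combin. Comput.} \textbf{55} (2005), 159--169.

\bibitem{BCMRS}
G.~Brinkmann, S.~Crevals, H.~M\'elot, L.~Rylands and E.~Steffen,
$\alpha$-labelings and the structure of trees with nonzero $\alpha$-deficit,
\emph{Discrete Math. Theor. Comput. Sci.} \textbf{14}(1) (2012), 159--174.

\bibitem{LPW}
S.~Letzter, A.~Pokrovskiy and E.~Williams,
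On the gracesize of trees,
arXiv:2511.11331.

\bibitem{Rosa}
A.~Rosa,
On certain valuations of the vertices of a graph,
in \emph{Theory of Graphs (International Symposium, Rome, 1966)}, Gordon and Breach, New York, 1967, 349--355.

\bibitem{RS}
A.~Rosa and J.~\Siran,
Bipartite labelings of trees and the gracesize,
\emph{J. Graph Theory} \textbf{19} (1995), 201--215.

\bibitem{SZ}
R.~G.~Stanton and C.~R.~Zarnke,
Labelling of balanced trees,
in \emph{Proceedings of the Fourth Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1973, 479--495.

\end{thebibliography}

\end{document}
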